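\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\define}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
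\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hilbert functions without toric models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Okounkov semigroup, Hilbert function, toric degeneration}

\begin{abstract}
The Hilbert function of a multigraded domain counts the elements of an Okounkov semigroup. We show that it need not count the elements of any finitely generated semigroup. Such a ring has no toric degeneration, for any valuation, in any family, or after any reduction modulo $p$. For curves in products of projective spaces, we determine exactly when the obstruction persists in all Veronese subrings. The method also gives Fano manifolds on which no admissible flag has a finitely generated global semigroup.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$. By an \emph{$r$-graded domain} we mean a finitely generated $\kk$-domain $R=\bigoplus_{u\in\N^r}R_u$ with $R_0=\kk$. Okounkov observed that the Hilbert function $h_R(u)=\dim R_u$ has a combinatorial meaning: a valuation of full rank produces a graded semigroup with exactly $h_R(u)$ elements of degree $u$ \cite{ok}. Kaveh--Khovanskii \cite{kk} and Lazarsfeld--Musta\c{t}\u{a} \cite{lm} built a general theory on this observation. Anderson proved that when the semigroup is finitely generated, the ring degenerates to the semigroup algebra \cite{an}. He also indicated a version for the multigraded rings $R(V_1,\ldots,V_r)$ attached to several linear systems.

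Finite generation often fails. It can fail for all homogeneous valuations of full rank at once, as it does for a very general line bundle on a complex curve of genus at least two \cite{kmm}, or for a very general rational plane quartic \cite{iw}. In these examples the trouble is a non-torsion point of a Jacobian, and it goes away when one specializes the ring. One may therefore hope that the \emph{function} $h_R$ always comes from a finitely generated semigroup, even if no valuation on $R$ exhibits one. This is what matters for multiplicities of representations, which were Okounkov's motivation. The polyhedral formulas of Berenstein--Zelevinsky \cite{bz} are the model case.

Call a function on $\Z^r$ \define{toric} if it counts the elements of each degree in a finitely generated subsemigroup of $\Z^r\times\Z^n$, for some $n$. The Hilbert function is constant in flat families. So if $h_R$ is not toric, then no chain of deformations and specializations of graded rings joins $R$ to an affine semigroup algebra.

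In this article we show that Hilbert functions need not be toric. Our first theorem settles the question for linear systems on a curve, up to passing to multiples. Let
\[
 C\subseteq \P^{n_1}\times\cdots\times\P^{n_r}
\]
be an integral curve whose projections to the factors are nonconstant, and let $h_C$ be the Hilbert function of its multihomogeneous coordinate ring. For a nonempty subset $I\subseteq\{1,\ldots,r\}$, let $C_I$ be the image of $C$ in $\prod_{i\in I}\P^{n_i}$. Write $e_I$ for the degree of $C\to C_I$, and $g_I$ for the arithmetic genus of $C_I$.

\begin{theorem}\label{t:curves}
The following are equivalent.
\begin{enumerate}
\item For some $m\geq1$, the function $u\mapsto h_C(mu)$ is toric.

\smallskip
\item There are submonoids $S_I^-,S_I^+\subseteq e_I\N$, indexed by the nonempty subsets $I$, such that $S_I^\pm\subseteq S_J^\pm$ whenever $I\subseteq J$, and
\[
 \#(e_I\N\setminus S_I^-)+\#(e_I\N\setminus S_I^+)=g_I \quad\text{for all } I.
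\]
\end{enumerate}
These conditions fail for a smooth curve of genus $6$ and tridegree $(3,4,5)$ in $\P^1\times\P^1\times\P^1$.
\end{theorem}

That example has three gradings. The least number of gradings for which a Hilbert function can fail to be toric is two.

\begin{theorem}\label{t:two}
Over every $\kk$, there is a $2$-graded subalgebra of $\kk[x,y,z]$ with eight generators whose Hilbert function is not toric.
\end{theorem}

\noindent
With one grading there is no such example. This follows quickly from known constructions, and we include a proof for comparison (Proposition~\ref{p:one}). In Okounkov's original setting, the two theorems give the following.

\begin{corollary}\label{c:mult}
Let $G$ be a nontrivial connected reductive group in characteristic zero. There is a finitely generated graded $G$-domain whose multiplicities, as a function of the degree and the highest weight, are not counted by any finitely generated semigroup in a lattice. If $G$ has rank at least two, one may take the homogeneous coordinate ring of a projective $G$-variety, and the conclusion holds for all its Veronese embeddings.
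\end{corollary}

The proofs turn on a discontinuity. The slices of a polyhedral cone vary continuously, but the growth rate of $h_R$ can drop on the boundary of the cone of degrees. A finitely generated semigroup can reproduce the drop only by retreating to a sublattice of a prescribed index on that part of the boundary. Sums of elements from different sublattices may then outnumber the available sections. The semigroup tools we use go back to Nathanson \cite{na} and Khovanskii \cite{kh}.

The rings above are not normal, and the argument needs this. However, non-normal rings appear as soon as one restricts complete linear systems to the curve of a flag. In this way we obtain a result for Fano manifolds, whose global Okounkov bodies were singled out in \cite[\S7]{lm} as candidates for good behavior.

\begin{theorem}\label{t:fano}
Let $Z$ be a complex del Pezzo surface of degree one with no cuspidal anticanonical curve, and let $X=Z^s$ for some $s\geq1$. For every admissible flag $Y_\bullet$ on $X$, the global semigroup
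\[
 \{(L,\nu_{Y_\bullet}(f)) \,|\, L\in\Pic X,\ 0\neq f\in H^0(X,L)\}
\]
is not finitely generated.
\end{theorem}

These results fall short of the case one would most like to settle. We do not know whether the Hilbert function of a normal multigraded domain is always toric, even for Cox rings of Fano varieties or for branching algebras. Theorem~\ref{t:fano} covers flags on $X$ itself, and not arbitrary valuations.

We treat semigroups in \S\ref{s:semigroups} and degenerations in \S\ref{s:deg}. The equivalence in Theorem~\ref{t:curves} is proved in \S\ref{s:curves}, and the remaining statements in \S\ref{s:examples}.

\section{Graded semigroups}\label{s:semigroups}

All semigroups contain $0$. A \define{graded semigroup} is a subsemigroup $\Gamma\subseteq\Z^r\times\Z^n$ whose fibers $\Gamma_u=\{a \,|\, (u,a)\in\Gamma\}$ are finite. We attach to it
\begin{itemize}
\item the counting function $h_\Gamma(u)=\#\Gamma_u$;
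\item the cone $\Cone(\Gamma)$ of nonnegative real combinations of its elements, and the image $\sigma\subseteq\R^r$ of this cone;
\item the fibers $\Delta_u$ of $\Cone(\Gamma)\to\sigma$;
\item the group $\Lambda$ generated by $\Gamma$, and the subgroup $\Lambda_0$ of elements of degree $0$.
\end{itemize}
No closure is taken in forming the cone. Thus every rational point of $\Cone(\Gamma)$ has a positive integer multiple in $\Gamma$.

\begin{lemma}[{\cite[Corollary 2.10]{bg}}]\label{l:fg}
A subsemigroup of a lattice is finitely generated if and only if its cone is generated by finitely many of its elements. \qed
\end{lemma}

In particular, if $\Gamma$ is finitely generated, so is the subsemigroup of elements whose degrees lie in a given subgroup of $\Z^r$, or in a given rational polyhedral cone. Hence if $h$ is toric, so is $u\mapsto h(mu)$ for every $m\geq1$.

\begin{lemma}\label{l:growth}
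Let $\Gamma$ be finitely generated, and let $c$ be the rank of $\Lambda_0$. Suppose $u$ is the degree of an element of $\Lambda$ and lies in the relative interior of $\sigma$. Then $\Delta_u$ is a polytope of dimension $c$, and
\[
 h_\Gamma(ku)=\vol(\Delta_u)\,k^c+o(k^c),
\]
where the volume is normalized by $\Lambda_0$.
\end{lemma}

\begin{proof}
The finite semigroup $\Gamma_0$ is trivial, so $\Delta_0=\{0\}$ and all the fibers $\Delta_u$ are bounded. A fiber over the relative interior of $\sigma$ meets the relative interior of $\Cone(\Gamma)$, so it has dimension $c$. By \cite[\S3, Proposition 3]{kh}, there is a $\gamma\in\Gamma$ such that
\[
 \gamma+(\Cone(\Gamma)\cap\Lambda)\subseteq\Gamma\subseteq\Cone(\Gamma)\cap\Lambda .
\]
Each of the outer sets has $\vol(\Delta_u)k^c+o(k^c)$ elements of degree $ku$.
\end{proof}

The next statement transfers information from the interior of $\sigma$ to its boundary. All our obstructions come from it.

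\begin{proposition}\label{p:length}
Let $\Gamma$ be a finitely generated graded semigroup, and let $\ell$ be a linear form on $\R^r$. Suppose that for each integral $u$ in the relative interior of $\sigma$, we have $\ell(u)>0$, and $h_\Gamma(ku)/k\to\ell(u)$ as $k$ runs through the multiples of some positive integer. Then $\Lambda_0\cong\Z$. Measuring distances in units of a generator of $\Lambda_0$, we have:
\begin{enumerate}
\item For every $u\in\sigma$, the fiber $\Delta_u$ is an interval of length $\ell(u)$.

\smallskip
\item If $h_\Gamma(kw)=k+1$ for all $k\geq1$, then the two elements of $\Gamma_w$ are at distance $\ell(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:growth}, the group $\Lambda_0$ has rank one, and $\Delta_u$ has length $\ell(u)$ for rational $u$ in the relative interior of $\sigma$. Choose a splitting of $\Lambda\to\Lambda/\Lambda_0$. This embeds $\Gamma$ in $\Z^r\times\Z$, preserving degrees and taking $\Lambda_0$ onto $\{0\}\times\Z$.

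The cone is polyhedral with bounded fibers. So $\Delta_u=[\alpha(u),\beta(u)]$ for all $u\in\sigma$, where $\alpha$ is a maximum and $\beta$ a minimum of finitely many rational linear forms. The continuous function $\beta-\alpha$ agrees with $\ell$ on a dense subset of $\sigma$, which proves (a).

For (b), write $\Gamma_w=\{a,b\}$ with $a<b$. The $k+1$ numbers $ia+(k-i)b$, for $0\leq i\leq k$, lie in $\Gamma_{kw}$ and therefore exhaust it. The points $(w,\alpha(w))$ and $(w,\beta(w))$ have multiples in $\Gamma$, so $\Delta_w=[a,b]$.
\end{proof}

\section{Valuations and degenerations}\label{s:deg}

Let $R$ be an $r$-graded domain. Suppose $\nu\colon R\setminus\{0\}\to\Z^n$ is a valuation, trivial on $\kk^*$, with one-dimensional leaves: if $\nu(f)=\nu(g)$, then for some scalar $c$ either $f=cg$ or $\nu(f-cg)>\nu(f)$. Valuations defined by admissible flags have this property \cite[\S1.1]{lm}. The \define{Okounkov semigroup}
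\[
 \Gamma_\nu(R)=\{(u,\nu(f)) \,|\, 0\neq f\in R_u\}
\]
then has counting function $h_R$.

By a \define{family} of graded algebras we mean a sheaf of $\N^r$-graded algebras on a connected Noetherian scheme, whose graded pieces are locally free of finite rank. The base may have mixed characteristic, and the family need not be generically trivial. A semigroup algebra is always graded by the degrees of its semigroup.

\begin{lemma}\label{l:deg}
Suppose $h_R$ is not toric. Then no Okounkov semigroup of $R$ is finitely generated. Moreover, no chain of families joins $R$ to the algebra of a finitely generated graded semigroup.
\end{lemma}

\begin{proof}
The first claim holds because $\Gamma_\nu(R)$ has counting function $h_R$. For the second, all geometric fibers of a family have the same Hilbert function, and the Hilbert function of the algebra of $\Gamma$ is $h_\Gamma$.
\end{proof}

In the terminology of \cite{km}, such a ring has no finite Khovanskii basis for any homogeneous valuation of full rank.

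The following proposition shows that Theorem~\ref{t:two} is sharp. Its proof combines the complete intersection flags of \cite{akl,kmm} with reduction modulo $p$, and we claim no novelty for it.

\begin{proposition}\label{p:one}
The Hilbert function of a $1$-graded domain is toric.
\end{proposition}

\begin{proof}
Spread $R$ out over a finitely generated $\Z$-subalgebra of $\kk$. After shrinking the base, the family is flat and has geometrically integral fibers \cite[9.7.7]{ega}. Passing to a closed point, we may assume that $\kk$ is the algebraic closure of a finite field.

Let $X=\Proj R$ have dimension $n$. If $n=0$, then $h_R$ is the indicator function of a subsemigroup of $\N$, so assume $n\geq1$. Choose $m$ so that $\bigoplus_jR_{jm}$ is generated by $R_m$, and use $R_m$ to embed $X$, with degree $d$. By Bertini's theorems, general $s_1,\ldots,s_{n-1}\in R_m$ successively cut out irreducible subvarieties $X=Y_0\supset\cdots\supset Y_{n-1}$. These are smooth at a general point $p\in Y_{n-1}$, and the $s_i$ meet transversally there. Let $\nu$ be the valuation of this flag, and choose $s\in R_m$ not vanishing at $p$. Then
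\[
 \Gamma=\{(j,\nu(f^m/s^j)) \,|\, 0\neq f\in R_j\}
\]
is a graded semigroup with counting function $h_R$.

On the normalization of $Y_{i-1}$, the section $s_i$ cuts out a prime divisor with multiplicity one, and the normalization of $Y_i$ maps onto this divisor. Starting from a section of $\O(j)$ with value $(a_1,\ldots,a_n)$, we may therefore divide by $s_i^{a_i}$ and restrict, for $i=1,\ldots,n-1$ in turn. The result is a nonzero section of $\O(j-a_1-\cdots-a_{n-1})$ on the normalization of $Y_{n-1}$, vanishing to order $a_n$ at $p$. Hence $\Gamma$ lies in the cone over the simplex
\[
 \{x\in\R^n_{\geq0} \,|\, x_1+\cdots+x_{n-1}+x_n/d\leq1\}.
\]
The elements $s,s_1,\ldots,s_{n-1}$ give points of $\Gamma$ on all but one of the extremal rays. Over our field $\Pic^0(Y_{n-1})$ is a torsion group, so $\O(N)\cong\O(Nd\,p)$ on $Y_{n-1}$ for some $N>0$. After replacing $N$ by a multiple, the section with divisor $Nd\,p$ lifts to $R_{Nm}$, and it gives a point on the last ray. Now apply Lemma~\ref{l:fg}.
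\end{proof}

\section{Curves in products of projective spaces}\label{s:curves}

Keep the notation of Theorem~\ref{t:curves}. Let $\eps_1,\ldots,\eps_r$ be the standard basis of $\Z^r$, and put $\one_I=\sum_{i\in I}\eps_i$. Let $d_i>0$ be the degree of $\O(\eps_i)$ on $C$. Note that $e_I$ divides $d_i$ for each $i\in I$.

There is an $m_0$ with the following property: if $u$ has support $I\neq\emptyset$, and $u_i\geq m_0$ for all $i\in I$, then
\begin{equation}\label{e:rr}
 h_C(u)=\frac{1}{e_I}\sum_{i\in I}d_iu_i+1-g_I .
\end{equation}
Indeed, resolve the ideal sheaf and the structure sheaf of $C_I$ by sums of line bundles on $\prod_{i\in I}\P^{n_i}$. This shows that their twists by $\O(u)$ have no higher cohomology once all the $u_i$ are large. Then $h_C(u)=\chi(C_I,\O(u))$, and \eqref{e:rr} is Riemann--Roch.

\begin{proof}[Proof of the equivalence in Theorem~\ref{t:curves}]
Assume (a), so that $h_C(mu)=h_\Gamma(u)$ with $\Gamma$ finitely generated. By \eqref{e:rr}, Proposition~\ref{p:length} applies with $\ell(u)=m\sum d_iu_i$. So we may suppose that $\Gamma\subseteq\N^r\times\Z$, and that $\Delta_u$ has length $\ell(u)$ for all $u\in\R^r_{\geq0}$.

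Replace $m$ by a multiple $jm$, and $\Gamma$ by $\{(u,a) \,|\, (ju,a)\in\Gamma\}$. For suitable $j$, both endpoints of each $\Delta_{\eps_i}$ now lie in $\Gamma_{\eps_i}$. After subtracting an integral linear function of $u$ from the last coordinate, we have
\[
 (\eps_i,0)\in\Gamma \quad\text{and}\quad (\eps_i,\ell(\eps_i))\in\Gamma \quad\text{for all } i.
\]
Then $\Delta_u$ contains $[0,\ell(u)]$, and equality holds because the lengths agree.

Let $\Gamma^I$ consist of the elements of $\Gamma$ whose degrees are supported in $I$. It is finitely generated, and its cone is the part of $\Cone(\Gamma)$ lying over $\R^I_{\geq0}$. Set
\[
 S_I^-=\{a \,|\, (u,a)\in\Gamma^I\},\qquad S_I^+=\{\ell(u)-a \,|\, (u,a)\in\Gamma^I\}.
\]
These are submonoids of $\N$, and they increase with $I$. Both contain $\ell(\eps_i)$ for $i\in I$, so they generate the same subgroup $e\Z$, and both have finite complement in $e\N$. The group generated by $\Gamma^I$ is $\Z^I\times e\Z$. Writing $D=\ell(\one_I)$, Lemma~\ref{l:growth} gives $h_\Gamma(k\one_I)\sim kD/e$. Comparison with \eqref{e:rr} shows that $e=e_I$.

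We claim that for $k\gg0$,
\begin{equation}\label{e:fiber}
 \Gamma_{k\one_I}=\{a \,|\, a\in S_I^-,\ kD-a\in S_I^+\}.
\end{equation}
The inclusion $\subseteq$ is clear. For the other, the symmetry $(u,a)\mapsto(u,\ell(u)-a)$ lets us assume $a\leq kD/2$. Choose $c\geq 0$ so that $S_I^-$ contains every multiple of $e$ which is at least $c$. Then $a=qD+a'$ with $0\leq q\leq k/2$, where $a'\in S_I^-$ and $a'<c+D$. There are finitely many possibilities for $a'$. Since the elements $(\eps_i,0)$ lie in $\Gamma$, there is a single $k_0$ such that $(k_0\one_I,a')\in\Gamma$ for all of them. For $k\geq2k_0$, we get
\[
 (k\one_I,a)=(k_0\one_I,a')+q\,(\one_I,D)+(k-k_0-q)(\one_I,0)\in\Gamma .
\]
This proves \eqref{e:fiber}. Counting, we find that for large $k$,
\[
 h_\Gamma(k\one_I)=\frac{kD}{e_I}+1-\#(e_I\N\setminus S_I^-)-\#(e_I\N\setminus S_I^+),
\]
and (b) follows from \eqref{e:rr}.

Conversely, assume (b). Take $m\geq m_0$ larger than twice every element of every $e_I\N\setminus S_I^\pm$, and again put $\ell(u)=m\sum d_iu_i$. With the convention $S_\emptyset^\pm=\{0\}$, define
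\[
 \Gamma=\{(u,a)\in\N^r\times\Z \,|\, a\in S^-_{\supp u},\ \ell(u)-a\in S^+_{\supp u}\}.
\]
This is a semigroup, because the $S_I^\pm$ increase with $I$. By the choice of $m$, no $a$ is excluded by a gap of $S_I^-$ and by a gap of $S_I^+$ at the same time. So $h_\Gamma(u)=h_C(mu)$ by \eqref{e:rr}. Finally, the elements $(\eps_i,0)$ and $(\eps_i,\ell(\eps_i))$ lie in $\Gamma$ and generate its cone, so $\Gamma$ is finitely generated by Lemma~\ref{l:fg}.
\end{proof}

\begin{remark}
One can think of $S_I^-$ and $S_I^+$ as the value semigroups at the two fixed points of a monomial curve standing in for $C_I$. Condition (b) asks that these monomial curves can be chosen compatibly with all the projections.
\end{remark}

When every factor is a line, the criterion becomes a genus bound. For positive integers with $\gcd(d_1,\ldots,d_r)=1$, let $\gamma(d_1,\ldots,d_r)$ be the number of elements of $\N$ outside the monoid $\langle d_1,\ldots,d_r\rangle$ they generate.

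\begin{corollary}\label{c:genus}
Let $C\subseteq(\P^1)^r$ be an integral curve of arithmetic genus $g$, with positive degrees $d_i$ satisfying $\gcd(d_1,\ldots,d_r)=1$. If $u\mapsto h_C(mu)$ is toric for some $m$, then
\[
 g\leq 2\,\gamma(d_1,\ldots,d_r).
\]
The converse holds when $r=3$ and the $d_i$ are pairwise coprime.
\end{corollary}

\begin{proof}
Here $e_{\{i\}}=d_i$ and $g_{\{i\}}=0$, so $S^\pm_{\{i\}}=d_i\N$. The two monoids indexed by the full set therefore contain $\langle d_1,\ldots,d_r\rangle$, which gives the inequality.

For the converse, coprimality gives $e_{\{i,j\}}=1$. By adjunction on $\P^1\times\P^1$ and Sylvester's formula,
\[
 g_{\{i,j\}}=(d_i-1)(d_j-1)=2\gamma(d_i,d_j).
\]
So we may take $S^\pm_{\{i,j\}}=\langle d_i,d_j\rangle$. Adjoining the gaps of $\langle d_1,d_2,d_3\rangle$ one at a time, from the largest down, produces monoids with any number of gaps between $0$ and $\gamma(d_1,d_2,d_3)$. Choose two of them with $g$ gaps in total.
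\end{proof}

\section{Examples}\label{s:examples}

\subsection{Curves on the sextic del Pezzo surface}\label{ss:sextic}

Blow up three non-collinear points of $\P^2$. Let $H$ be the class of a line, and let $E_1,E_2,E_3$ be the exceptional curves. The pencils $|H-E_i|$ embed this surface in $(\P^1)^3$. The class $dH-\sum m_iE_i$ is very ample when $m_i>0$ and $m_i+m_j<d$ for all $i\neq j$. In that case a general member is a smooth connected curve, with
\[
 d_i=d-m_i,\qquad g=\binom{d-1}{2}-\sum_i\binom{m_i}{2}.
\]

The class $6H-3E_1-2E_2-E_3$ gives degrees $(3,4,5)$ and genus $6$. The only gaps of $\langle3,4,5\rangle$ are $1$ and $2$, so the bound in Corollary~\ref{c:genus} is $4$. This completes the proof of Theorem~\ref{t:curves}.

The bound can fail by an arbitrarily large factor. For large $n$, take
\[
 (d_1,d_2,d_3)=(n^2,\,n^2+1,\,n^2+n),\qquad d=\lceil(d_1+d_2+d_3)/2\rceil .
\]
Then $m_i\sim n^2/2$ and $g\sim 3n^4/4$. On the other hand, the numbers $ad_2+bd_3$ with $0\leq a,b<n$ represent all residues modulo $d_1$, so $\gamma(d_1,d_2,d_3)\leq2n^2(n+1)$.

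\subsection{Two gradings}\label{ss:two}

Put $t=x/y$, and consider the rational functions
\[
 \phi_1=1/t,\qquad \phi_3=t^3+t,\qquad \phi_4=\phi_1+\phi_3,\qquad \phi_6=\phi_3\phi_4 .
\]
The numerator and denominator of $\phi_d$ span a pencil $V_d$ of binary forms of degree $d$:
\begin{align*}
 V_1&=\langle x,\ y\rangle, & V_4&=\langle xy^3,\ x^4+x^2y^2+y^4\rangle,\\
 V_3&=\langle y^3,\ x^3+xy^2\rangle, & V_6&=\langle y^6,\ (x^2+y^2)(x^4+x^2y^2+y^4)\rangle .
\end{align*}
These pencils have no base points, in any characteristic. Up to a common factor, a product $V_aV_bV_c$ is spanned by the eight squarefree monomials in $\phi_a,\phi_b,\phi_c$. The definitions of $\phi_4$ and $\phi_6$ are linear relations among such monomials, so
\begin{equation}\label{e:seven}
 \dim V_1V_3V_4\leq7 \qquad\text{and}\qquad \dim V_3V_4V_6\leq7 .
\end{equation}

Grade $\kk[x,y,z]$ by $\deg x=\deg y=(1,0)$ and $\deg z=(0,1)$. Theorem~\ref{t:two} is a consequence of the following statement.

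\begin{proposition}
The Hilbert function of $R=\kk[V_6,\ V_1z,\ V_3z^{20},\ V_4z^{100}]$ is not toric.
\end{proposition}

\begin{proof}
The generators have degrees
\[
 w_6=(6,0),\quad w_1=(1,1),\quad w_3=(3,20),\quad w_4=(4,100),
\]
listed by increasing slope. We collect three facts about $h=h_R$.

First, $w_6$ and $w_4$ span the extremal rays of the cone of degrees. Therefore $h(kw_6)=h(kw_4)=k+1$ for all $k$.

Second, an interior integral point $u=(u_1,u_2)$ is a combination of all four $w_d$ with positive rational coefficients. A base point free pencil of degree $d$, multiplied by all forms of degree $e\geq d-1$, gives all forms of degree $d+e$. So any product of the $V_d$ having at least five factors $V_1$ is a complete space of forms. It follows that $h(ku)=ku_1+1$ for sufficiently large and divisible $k$.

Third, the degrees
\[
 v=w_3+w_4+w_6=(13,120)\qquad\text{and}\qquad v'=w_1+w_3+w_4=(8,121)
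\]
have no other expressions $\sum n_dw_d$ with $n_d\in\N$. Indeed, the first coordinate gives $n_1\leq13$ and $n_3\leq4$. The second coordinate $n_1+20n_3+100n_4$ then determines $n_1$, $n_3$ and $n_4$, and hence also $n_6$. By \eqref{e:seven}, we have $h(v)\leq7$ and $h(v')\leq7$.

Now suppose $h=h_\Gamma$ with $\Gamma$ finitely generated. Proposition~\ref{p:length} applies with $\ell(u)=u_1$. By part (b), the sets $\Gamma_{w_6}$ and $\Gamma_{w_4}$ are translates of $\{0,6\}$ and $\{0,4\}$. By part (a), $\Gamma_{w_1}$ contains a translate of $\{0,1\}$, and $\Gamma_{w_3}$ contains a translate of $\{0,\delta\}$ for some $\delta\in\{1,2,3\}$.

If $\delta$ is odd, then $\{0,\delta\}+\{0,4\}+\{0,6\}$ has eight elements, so $h(v)\geq8$. If $\delta=2$, then $\{0,1\}+\{0,2\}+\{0,4\}$ has eight elements, so $h(v')\geq8$. Both are contradictions.
\end{proof}

\subsection{Multiplicities}

We deduce Corollary~\ref{c:mult}. For a dominant weight $\lambda$, realize the irreducible representation $V(\lambda)$ as the space of sections of a line bundle on $G/B$. The multiplication maps $V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ are then surjective. Given an $r$-graded domain $R$ and an additive map $u\mapsto\lambda(u)$ from $\N^r$ to the dominant weights, it follows that
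\[
 A=\bigoplus_{u}R_u\otimes V(\lambda(u))
\]
is a finitely generated $G$-domain.

For arbitrary nontrivial $G$, take the ring $R$ of \S\ref{ss:two}. Put $\lambda(u)=u_2\lambda$ with $\lambda\neq0$, and grade $A$ by $u_1$. If $G$ has rank at least two, take instead the coordinate ring of the genus $6$ curve of \S\ref{ss:sextic}. Put $\lambda(u)=\sum u_i\lambda_i$ with $\lambda_1,\lambda_2,\lambda_3$ affinely independent, and grade $A$ by $u_1+u_2+u_3$. In this case $A$ is generated in degree one.

In both cases, the pair consisting of the degree and the highest weight is an injective linear function of $u$, and the corresponding multiplicity is $h_R(u)$. So the multiplicity function is not toric. In the second case, the $m$th Veronese subring of $A$ contains all the summands with $u\in m\N^3$. Its multiplicity function is therefore not toric either, by Theorem~\ref{t:curves} and the remark after Lemma~\ref{l:fg}.

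\subsection{Del Pezzo surfaces of degree one}

From now on the ground field is $\mathbb{C}$. An admissible flag on an $n$-dimensional variety is a chain of subvarieties $Y_i$ of codimension $i$, all smooth at the point $Y_n$. Proposition~\ref{p:length} places a strong restriction on its last curve.

\begin{lemma}\label{l:ramified}
Let $X$ be a Fano manifold of dimension $n$, with an admissible flag whose global semigroup is finitely generated. Put $C=Y_{n-1}$ and $p=Y_n$. Let $\pi\colon X\to\P^1$ be a morphism with connected fibers which is nonconstant on $C$. Then the induced map from the normalization of $C$ to $\P^1$ is totally ramified at $p$.
\end{lemma}

\begin{proof}
The nef cone of $X$ is rational polyhedral, and nef line bundles are semiample. Consider
\[
 \Gamma=\{(L,\ord_p(f|_C)) \,|\, L \text{ nef},\ f\in H^0(X,L),\ f|_C\neq0\}.
\]
This is the part of the global semigroup where $L$ is nef and $\nu_1=\cdots=\nu_{n-1}=0$, so it is finitely generated by Lemma~\ref{l:fg}. Its counting function is the rank of the restriction map $H^0(X,L)\to H^0(C,L)$. For ample $L$ we have $h_\Gamma(kL)\sim k(L\cdot C)$, so Proposition~\ref{p:length} applies with $\ell(L)=L\cdot C$.

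For $F=\pi^*\O(1)$, we have $h_\Gamma(kF)=k+1$. The two elements of $\Gamma_F$ therefore differ by at least $F\cdot C$. Both lie between $0$ and $F\cdot C$, so the fiber through $p$ meets $C$ there with multiplicity $F\cdot C$.
\end{proof}

Let $Z$ be a del Pezzo surface of degree one, with canonical class $K$. We use the following standard facts \cite[Chapter 8]{do}. The surface $Z$ is the blowup of $\P^2$ at points $p_1,\ldots,p_8$, no three on a line and no six on a conic. We write $H,E_1,\ldots,E_8$ for the resulting basis of $\Pic Z$. By changing the blowdown, any given $(-1)$-curve can be made to have class $H-E_1-E_2$. Likewise, any given conic bundle can be made to have fiber class $H-E_1$. A conic bundle has seven singular fibers, each a pair of $(-1)$-curves, and any two $(-1)$-curves with intersection number $1$ form such a fiber. Finally, $E\mapsto E+K$ identifies the $(-1)$-curves with the roots of $K^\perp$, a lattice of type $\mathrm{E}_8$, and
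\begin{equation}\label{e:roots}
 (E+K)\cdot(E'+K)=E\cdot E'-1 .
\end{equation}

\begin{proposition}\label{p:dp}
Let $B\subseteq Z$ be an integral curve, and let $q$ be a point of its normalization $\tilde B$. Suppose that for every conic bundle $Z\to\P^1$, the induced map $\tilde B\to\P^1$ is either constant or totally ramified at $q$. Then $B$ is a cuspidal anticanonical curve.
\end{proposition}

\begin{proof}
Let $z\in Z$ be the image of $q$.

\smallskip
\emph{Step 1: $B$ is not a $(-1)$-curve.} Otherwise we may identify $B$ with the line through $p_1$ and $p_2$, and regard $z$ as a point of this line. For each four-element subset $I\subseteq\{3,\ldots,8\}$, the conics through the points $p_i$, $i\in I$, define a conic bundle of degree $2$ on $B$. So one of these conics, say $Q_I$, cuts out the divisor $2z$ on the line.

If $I$ and $J$ have three elements in common, then $Q_I\cap Q_J$ contains a scheme of length five, so the two conics share a component. Thus if one $Q_I$ is irreducible, they all coincide, and six of the points lie on a conic. Hence every $Q_I$ is a pair of lines through $z$, each containing two of the four points. After relabeling, the line through $z$ and $p_3$ contains $p_4$. Considering $Q_{\{3,5,6,7\}}$, we see that it also contains one of $p_5,p_6,p_7$, a contradiction.

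\smallskip
\emph{Step 2: $z$ lies on no $(-1)$-curve.} Suppose $z\in E$. By \eqref{e:roots}, the $(-1)$-curves $E'$ with $E\cdot E'=1$ correspond to the $126$ roots of a system of type $\mathrm{E}_7$. For each of them, $E+E'$ is a fiber of a conic bundle. It contains $z$ but does not contain $B$, so it meets $B$ only at $z$. Thus $E'$ either passes through $z$ or is disjoint from $B$.

By \eqref{e:roots}, the curves $E'$ through $z$ give vectors with pairwise non-acute angles in a seven-dimensional Euclidean space. There are at most $14$ of these. If $B^2>0$, the $(-1)$-curves disjoint from $B$ are pairwise disjoint by the Hodge index theorem, so there are at most $8$. If $B^2=0$, then $B$ is a fiber of a conic bundle, and there are $14$. Since $28<126$, we have a contradiction.

\smallskip
\emph{Step 3: the class of $B$.} By Step 2, the fiber through $z$ of every conic bundle is smooth. Let $\mu$ be the multiplicity of the branch of $B$ at $q$. Call a fiber class $F$ \emph{tangent} if its member through $z$ is tangent to this branch. Two classes with intersection number $1$ cannot both be tangent. If $B$ is not itself a member of $|F|$, then total ramification says that $B\cdot F$ is the order of contact of the branch with the fiber. So $B\cdot F\geq\mu$, with strict inequality exactly when $F$ is tangent.

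Suppose $B$ is a fiber, of class $H-E_1$ say. Then $\mu=1$, and the two classes
\[
 2H-E_2-E_3-E_4-E_5,\qquad 2H-E_2-E_3-E_4-E_6
\]
have degree $2$ on $B$. Both are tangent, yet their intersection number is $1$. So $B$ is not a fiber, and $B\cdot F\geq\mu$ for every fiber class $F$.

Suppose next that some fiber class is tangent, say $H-E_1$. Consider the relation among fiber classes
\begin{multline*}
 (H-E_1)+(2H-E_2-E_3-E_4-E_5)\\
 =(H-E_5)+(2H-E_1-E_2-E_3-E_4).
\end{multline*}
Each class on the right has intersection number $1$ with $H-E_1$, so neither is tangent. The right side then has degree $2\mu$ on $B$, while the left side has larger degree. This is impossible, so $B\cdot F=\mu$ for every fiber class.

The differences of fiber classes include $E_i-E_j$ and $H-E_1-E_2-E_3$, so they span $K^\perp$. Hence $B\equiv-(\mu/2)K$. Let $A$ be an anticanonical curve through $z$. It is integral, since $-K$ is ample and $K^2=1$. If $B\neq A$, then $\mu/2=A\cdot B\geq\mu$, which is absurd. So $B=A$ and $\mu=2$. An integral curve of arithmetic genus one with a branch of multiplicity two is cuspidal.
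\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fano}]
Suppose the global semigroup of some admissible flag on $X=Z^s$ is finitely generated. The curve $C$ of the flag maps onto a curve $B$ in one of the factors. Let $q\in\tilde B$ be the image of the point of the flag. Apply Lemma~\ref{l:ramified} to the compositions of this projection with the conic bundles on $Z$. It shows that every conic bundle is constant on $\tilde B$ or totally ramified at $q$. By Proposition~\ref{p:dp}, the surface $Z$ has a cuspidal anticanonical curve, contrary to hypothesis.
\end{proof}

\begin{remark}
A general $Z$ satisfies the hypothesis of Theorem~\ref{t:fano}, since its twelve singular anticanonical curves are nodal. When $s=1$ the hypothesis can be dropped: the curve of an admissible flag is smooth at $z$, whereas the proof above ends with $\mu=2$.

The theorem concerns the semigroup and not its closed cone. For a general flag on $Z$, the global Okounkov body is rational polyhedral \cite{ss}. Nor does it exclude toric limits of Cox rings in families where the surface varies, such as those studied by Sturmfels and Xu \cite{sx}.
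\end{remark}

\begin{thebibliography}{KMM}

\bibitem[An]{an} Dave Anderson, ``Okounkov bodies and toric degenerations,'' {\em Math. Ann.} {\bf 356} (2013), 1183--1202.

\bibitem[AKL]{akl} Dave Anderson, Alex K\"uronya, and Victor Lozovanu, ``Okounkov bodies of finitely generated divisors,'' {\em Int. Math. Res. Not.} (2014), no. 9, 2343--2355.

\bibitem[BZ]{bz} Arkady Berenstein and Andrei Zelevinsky, ``Tensor product multiplicities, canonical bases and totally positive varieties,'' {\em Invent. Math.} {\bf 143} (2001), 77--128.

\bibitem[BG]{bg} Winfried Bruns and Joseph Gubeladze, {\em Polytopes, Rings, and $K$-Theory}, Springer, 2009.

\bibitem[Do]{do} Igor Dolgachev, {\em Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[EGA]{ega} Alexander Grothendieck, ``\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie,'' {\em Publ. Math. IH\'ES} {\bf 28} (1966).

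\bibitem[IW]{iw} Nathan Ilten and Milena Wrobel, ``Khovanskii-finite valuations, rational curves, and torus actions,'' {\em J. Comb. Algebra} {\bf 4} (2020), 141--166.

\bibitem[KK]{kk} Kiumars Kaveh and A. G. Khovanskii, ``Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory,'' {\em Ann. of Math.} {\bf 176} (2012), 925--978.

\bibitem[KM]{km} Kiumars Kaveh and Christopher Manon, ``Khovanskii bases, higher rank valuations, and tropical geometry,'' {\em SIAM J. Appl. Algebra Geom.} {\bf 3} (2019), 292--336.

\bibitem[KMM]{kmm} Kiumars Kaveh, Christopher Manon, and Takuya Murata, ``On degenerations of projective varieties to complexity-one $T$-varieties,'' \texttt{arXiv:1708.02698}.

\bibitem[Kh]{kh} A. G. Khovanskii, ``Newton polyhedron, Hilbert polynomial, and sums of finite sets,'' {\em Funct. Anal. Appl.} {\bf 26} (1992), 276--281.

\bibitem[LM]{lm} Robert Lazarsfeld and Mircea Musta\c{t}\u{a}, ``Convex bodies associated to linear series,'' {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 42} (2009), 783--835.

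\bibitem[Na]{na} Melvyn B. Nathanson, ``Sums of finite sets of integers,'' {\em Amer. Math. Monthly} {\bf 79} (1972), 1010--1012.

\bibitem[Ok]{ok} Andrei Okounkov, ``Brunn--Minkowski inequality for multiplicities,'' {\em Invent. Math.} {\bf 125} (1996), 405--411.

\bibitem[SS]{ss} David Schmitz and Henrik Sepp\"anen, ``On the polyhedrality of global Okounkov bodies,'' {\em Adv. Geom.} {\bf 16} (2016), 83--91.

\bibitem[SX]{sx} Bernd Sturmfels and Zhiqiang Xu, ``Sagbi bases of Cox--Nagata rings,'' {\em J. Eur. Math. Soc.} {\bf 12} (2010), 429--459.

\end{thebibliography}

\end{document}
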